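\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\TT}{\mathbb T}
\newcommand{\DD}{\mathbb D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\bW}{\boldsymbol W}
\newcommand{\bA}{\boldsymbol A}
\newcommand{\bB}{\boldsymbol B}
\newcommand{\bR}{\boldsymbol R}
\newcommand{\bi}{\boldsymbol i}
\newcommand{\F}{\mathrm F}
\newcommand{\sd}{\mathsf d}
\newcommand{\lab}{\operatorname{lab}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
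\newcommand{\tn}{|\!|\!|}

\begin{document}

\title{Mean field rough differential equations of arbitrary roughness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the mean field equation
$$dX_t=\F\big(X_t,\cL(X_t)\big)\,dW_t$$
driven by a random rough path of finite $p$-variation, for every $p\ge1$ and for a coefficient of regularity $\gamma>p$ in the sense of Lions. Existence only requires a polynomial moment of the driver. Uniqueness holds if the local accumulation of the driver has one exponential moment of sufficiently large order, and it can fail if the order is too small. The earlier theory required $p<3$ and super-exponential tails, for existence as well as for uniqueness. Our results apply to fractional Brownian motion with Hurst parameter $H>1/4$.

\medskip\noindent\textbf{Keywords.} Random rough differential equations, mean field interaction, Lions derivative, Euler expansions.
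\end{abstract}

\section{Introduction}

Since Kac \cite{Kac} and McKean \cite{McKean}, a typical member of a large weakly interacting population is described by an equation of the form
\begin{equation}\label{eq:main}
dX_t(\omega)=\F\big(X_t(\omega),\cL(X_t)\big)\,dW_t(\omega),\qquad 0\le t\le T,
\end{equation}
where $\cL(X_t)$ is the law of $X_t$; see \cite{Sznitman,CD}. Here $X$ takes values in $\RR^d$ and $W$ in $\RR^m$, and a drift is obtained by making time one of the components of $W$. When $W$ is not a semimartingale, it is natural to read \eqref{eq:main} in the sense of rough paths \cite{Lyons}. This was first done by Cass and Lyons \cite{CL} and by Bailleul \cite{Bailleul}, whose well-posedness results concern an interaction confined to the drift.

Interaction in the diffusivity was treated by Bailleul, Catellier and Delarue \cite{BCD}. They enriched the driver with the iterated integral of two independent copies of $W$, and expanded $\F$ by means of Lions' derivative. Their Theorem 1.1 gives existence and uniqueness under three restrictions. The variation exponent $p$ is smaller than $3$. The second derivatives of $\F$ are Lipschitz continuous. Lastly, the size of the driver has a stretched exponential tail, and its local accumulation, in the sense of \cite{CLL}, has a tail of order $\exp(-t^{1+\varepsilon})$. Propagation of chaos is proved in the same framework in \cite{BCD2}.

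Delarue and Salkeld \cite{DS1,DS2,Salkeld} then began a programme aimed at $p\ge3$. They developed higher order Lions--Taylor expansions, an algebra of trees adapted to them, and a calculus of random controlled paths. Existence and uniqueness for \eqref{eq:main} are left to future work in \cite{DS2}, and we know of no later solution. Other developments concern different models, namely additive noise \cite{CDFM}, or Brownian individual noises together with a common rough signal with $p<3$ \cite{CN,FHL}.

We solve \eqref{eq:main} for all $p$, and we determine the scale of integrability that uniqueness requires. The terms used in the following statement are defined in Sections \ref{sec:structure} to \ref{sec:solving}. For a first reading,
\begin{itemize}
\item a \emph{$(p,q)$-rough set-up} consists of the iterated integrals, up to order $\lfloor p\rfloor$, of independent copies of $W$, with $p$-variation measured by a random control $w$ that is $q$-integrable;
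\item the \emph{local accumulation} $N(\omega)$ is the largest number of non-overlapping intervals $[s,t]\subset[0,T]$ with $w(s,t,\omega)\ge1$.
\end{itemize}

\begin{thm}\label{thm:main}
Let $p\ge1$, $\gamma\in(p,\lfloor p\rfloor+1)$ and $q\in(2\lfloor p\rfloor+2,\infty)$. Let $\F$ satisfy the \textbf{Regularity assumptions} of order $\gamma$ with constant $\Lambda$, and let $\bW$ be a $(p,q)$-rough set-up.
\begin{enumerate}
\item[(i)] For every square integrable $X_0$, equation \eqref{eq:main} has a solution on $[0,T]$, defined on the given probability space.
\item[(ii)] There is a constant $\kappa$, depending only on $p,q,\gamma,\Lambda,d,m$, such that the solution is unique if
\begin{equation}\label{eq:exp}
\EE\big[e^{\kappa N}\big]<\infty .
\end{equation}
It then depends on $X_0$ in a Lipschitz way, in the sense of \eqref{eq:lip}.
\item[(iii)] Condition \eqref{eq:exp} is sharp up to the value of $\kappa$. For every $\lambda\ge1$ there are a coefficient that satisfies the Regularity assumptions of all orders, and a set-up with $\PP(N\ge t)\le ce^{-\lambda t}$ and with $w(0,T)$ having all moments, for which two solutions started from $0$ have different laws.
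\end{enumerate}
\end{thm}

For $p\in[2,3)$ the hypotheses of \cite[Theorem 1.1]{BCD} imply ours, and the two notions of solution agree; see Example \ref{ex:BCD} and Remark \ref{rem:BCD}. In that range Theorem \ref{thm:main} removes both tail assumptions from the existence statement, replaces them by \eqref{eq:exp} in the uniqueness statement, and lowers the regularity of $\F$ to the usual threshold $\gamma>p$. For $p\ge3$ it covers all weakly geometric set-ups, and in particular fractional Brownian motion with $H\in(1/4,1/3]$. We do not discuss general branched drivers or particle approximations.

We follow Davie \cite{Davie} in defining solutions through their Euler expansion, so that no space of controlled paths is needed. Section \ref{sec:structure} describes the driver, with words in place of trees. In Section \ref{sec:euler} we prove a composition identity for Euler increments, which is the only algebraic fact we use. In Section \ref{sec:solving} we bound the remainder of the expansion with a \emph{deterministic} constant. Existence then comes from a compactness argument: a given particle sees the population only through pairings with iterated integrals, so weak convergence of the coefficients forces the convergence of each trajectory. For uniqueness we use, as in \cite{BCD}, a random subdivision inside a deterministic one. Section \ref{sec:law} deals with uniqueness in law and with continuity with respect to the driver.

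\medskip\noindent\textbf{Notations.}

$\bullet$ We fix $p,\gamma,q$ as in Theorem \ref{thm:main}, and set
$$n:=\lfloor p\rfloor,\quad \beta:=\gamma-n,\quad \theta:=\frac\gamma p,\quad \epsilon:=1+\frac1p-\theta,\quad r:=2n+2,\quad \frac1\ell:=\frac1r-\frac1q .$$
Thus $\beta\in(0,1)$, $\theta>1$, $\epsilon\in(0,1/p)$ and $r<\ell<\infty$.

$\bullet$ The probability space $(\Omega,\mathcal F,\PP)$ is arbitrary. We write $(\omega_i)_{i\in\NN}$, with $\NN=\{0,1,\dots\}$, for a point of $(\Omega^\NN,\PP^{\otimes\NN})$. The symbols $\EE$ and $\la\cdot\ra_a$ denote the expectation and the $\LL^a$-norm with respect to all the variables that are not frozen. For $I\subset\NN$, the operator $\EE_I$ integrates the variables $\omega_i$ with $i\notin I$.

$\bullet$ For a path $x$ we set $x_{s,t}:=x_t-x_s$. For a two-index function $R$ we set $\delta R_{s,u,t}:=R_{s,t}-R_{s,u}-R_{u,t}$. We agree that $0/0=0$.

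$\bullet$ Constants $C$ depend only on $p,q,\gamma,\Lambda,d,m$, and not on $T$ or on the set-up. Constants $c$ may depend on all the data except the initial condition. Both may change from line to line.

\section{Probabilistic Rough Structure}\label{sec:structure}

\subsection{Algebraic conditions}

A \emph{letter} is a pair $(i,a)\in\NN\times\{1,\dots,m\}$, and $i$ is its \emph{label}. A word $\sigma$ is a finite sequence of letters. We write $|\sigma|$ for its length and $\lab(\sigma)$ for the set of its labels. The \emph{root} of a nonempty word is the label of its last letter. Permutations of $\NN$ act on words through the labels.

We consider real random variables $\bW^\sigma_{s,t}$ on $\Omega^\NN$, for $|\sigma|\le n$ and $0\le s\le t\le T$, with $\bW^\emptyset=1$. For $\sigma=(i_1,a_1)\cdots(i_k,a_k)$, the variable $\bW^\sigma_{s,t}$ plays the role of
\begin{equation}\label{eq:iter}
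\int_{s<t_1<\dots<t_k<t}dW^{a_1}_{t_1}(\omega_{i_1})\cdots dW^{a_k}_{t_k}(\omega_{i_k}).
\end{equation}
We impose three conditions.
\begin{itemize}
\item[(A1)] $\bW^\sigma_{s,t}$ depends only on $(\omega_i)_{i\in\lab(\sigma)}$, and $\bW^{g\sigma}_{s,t}\big((\omega_i)_i\big)=\bW^\sigma_{s,t}\big((\omega_{g(i)})_i\big)$ for every permutation $g$.
\item[(A2)] Almost surely, $\bW^\sigma_{s,t}=\sum_{\sigma=\tau\tau'}\bW^\tau_{s,u}\bW^{\tau'}_{u,t}$ for all $s\le u\le t$ and $|\sigma|\le n$.
\item[(A3)] Almost surely, for all $s\le t$ and $|\tau|+|\tau'|\le n-1$, the product $\bW^\tau_{s,t}\bW^{\tau'}_{s,t}$ is the sum of the $\bW^\sigma_{s,t}$ over the shuffles $\sigma$ of $\tau$ and $\tau'$, counted with multiplicity.
\end{itemize}
The shuffle relation is not required at the top level. In particular (A3) is void for $p<3$, and It\^o lifts are allowed.

\subsection{Analytical conditions}

A \emph{control} is a continuous, nonnegative, superadditive function of $(s,t)$, $0\le s\le t\le T$. A random control $w$ is \emph{admissible} if there is a deterministic control $\bar w$ such that $\la w(s,t,\cdot)\ra_q\le\bar w(s,t)$ for all $s\le t$. We write $\bW^\sigma_{s,t}(\omega,\cdot)$ for the function of $(\omega_i)_{i\ge1}$ obtained by freezing $\omega_0=\omega$.

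\begin{defn}
A \textbf{$(p,q)$-rough set-up} is a family $\bW$ satisfying (A1)--(A3), together with an admissible control $w$ such that, for almost every $\omega$,
\begin{equation}\label{eq:size}
\big\la\bW^\sigma_{s,t}(\omega,\cdot)\big\ra_r\le w(s,t,\omega)^{|\sigma|/p},\qquad s\le t,\quad 1\le|\sigma|\le n .
\end{equation}
\end{defn}

\begin{ex}\label{ex:BCD}
\textbf{The set-ups of \cite{BCD}.} Let $p\in[2,3)$ and $q\ge8$, so that $r=6<q$. A set-up of \cite{BCD} is a triple $(W,\mathbb W,\mathbb W^\perp)$ with a control $w_0$ that satisfies $\la w_0(s,t,\cdot)\ra_q\le2w_0(s,t,\omega)$ for all $\omega$. Put $\bW^{(i,a)}=W^a(\omega_i)$, $\bW^{(i,a)(i,b)}=\mathbb W^{ab}(\omega_i)$, and $\bW^{(i,a)(j,b)}=\mathbb W^{\perp,ab}(\omega_i,\omega_j)$ for $i\ne j$. This is a $(p,q)$-rough set-up with $w=2w_0$ and $\bar w=4\la w_0\ra_1$. Our $N$ is the variable $N([0,T],\cdot,2^{-1/p})$ of \cite{BCD}, so the tail assumption made there gives \eqref{eq:exp} for every $\kappa$.
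\end{ex}

\begin{ex}\label{ex:lip}
\textbf{Lipschitz paths.} Let $W$ be a random Lipschitz path whose Lipschitz constant has all moments, and define $\bW$ by \eqref{eq:iter}. By H\"older's inequality this is a set-up for all $p$ and $q$, with $w(s,t,\omega)=\|W(\omega)\|^p_{1\text{-var};[s,t]}+c(t-s)^p$.
\end{ex}

\begin{ex}
\textbf{A common signal with random loadings.} Let $\boldsymbol x$ be a deterministic weakly geometric $p$-rough path over $\RR^e$, for any $p$, and let $\xi$ be a random $m\times e$ matrix with all moments. The images of $\boldsymbol x$ by the linear maps $(\xi(\omega_0),\dots,\xi(\omega_k))$, $k\ge0$, form a set-up with $w(s,t,\omega)=c(1+|\xi(\omega)|)^p\|\boldsymbol x\|^p_{p\text{-var};[s,t]}$.
\end{ex}

\begin{ex}\label{ex:gauss}
\textbf{Gaussian processes.} Let $W$ be a continuous centred Gaussian process with independent components, realized on its canonical space. Assume that the two-dimensional $\rho$-variation of its covariance on $[s,t]^2$ is at most $c(t-s)^{1/\rho}$, for some $\rho\in[1,2)$, and let $p\in(2\rho,4)$. By \cite[Theorems 15.33 and 15.42]{FV}, the process $(W(\omega_0),\dots,W(\omega_n))$ has a geometric lift $\bB$ whose $1/p$-H\"older norm has all moments. The lifts of its piecewise linear interpolations converge to $\bB$ for the H\"older distance, in every $\LL^a$ with $a<\infty$. We define $\bW^\sigma_{s,t}$ as the limit of the corresponding integrals \eqref{eq:iter} along an almost surely convergent subsequence, and as $0$ where there is no limit. Then (A1)--(A3) hold.

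With $\|\cdot\|$ the Carnot--Carath\'eodory norm, set
$$d_\omega(s,t):=\big\la\|\bB_{s,t}(\omega,\cdot)\|\big\ra_{nr},\qquad \Gamma(\omega):=\big\la\|\bB(\omega,\cdot)\|_{1/p\text{-H\"ol}}\big\ra_{nr}.$$
The variable $\Gamma$ has all moments, and $d_\omega$ is a pseudo-distance bounded by $\Gamma(\omega)|t-s|^{1/p}$. We take $w(s,t,\omega):=c\sup\sum_id_\omega(t_i,t_{i+1})^p$, the supremum being over the subdivisions of $[s,t]$. This is a control \cite[Proposition 5.8]{FV}. It is admissible for every $q$ because $w\le c\,\Gamma^p(t-s)$, and \eqref{eq:size} holds if $c$ is large enough.
\end{ex}

\subsection{Local accumulation}

Next to $N$ we use
$$M(s,t,\omega):=\sup\sum_i1\wedge w(t_i,t_{i+1},\omega),$$
where the supremum is over the subdivisions of $[s,t]$. This function is superadditive in $(s,t)$, subadditive in $w$, and bounded by $w$. Moreover
\begin{equation}\label{eq:NM}
N\le M(0,T)\le2N+1 .
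\end{equation}
Indeed, cutting each time $w$ reaches $1$ divides $[0,T]$ into $N+1$ intervals on which $w\le1$. In any subdivision, at most $N$ intervals have a cut in their interior, and the others contribute at most $N+1$.

The next result extends \cite[Theorem 2.6]{BCD} to $p<4$. It is proved in the appendix.

\begin{thm}\label{thm:gauss}
In Example \ref{ex:gauss}, assume that the Cameron--Martin space embeds continuously into the paths of finite $\varrho$-variation, with $1/p+1/\varrho>1$. Then $\PP(N\ge t)\le c\exp(-t^{2/\varrho}/c)$. Since $\varrho<2$, condition \eqref{eq:exp} holds for every $\kappa$.
\end{thm}

For fractional Brownian motion with $H\in(1/4,1/2)$ one has $\rho=1/(2H)$, and any $\varrho>(H+1/2)^{-1}$ is allowed \cite{FVemb}. As $2H+1/2>1$, Theorem \ref{thm:gauss} applies for $p$ close enough to $1/H$.

In Sections \ref{sec:euler} and \ref{sec:solving} we replace $w$ by $w+\bar w$, so that
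\begin{equation}\label{eq:norm}
\bar w(s,t)\le w(s,t,\omega),\qquad\la w(s,t,\cdot)\ra_q\le2\bar w(s,t).
\end{equation}
The function $M$ refers to the new control and $N$ to the original one. By \eqref{eq:NM} we have $M(0,T)\le2N+c$. We also discard a null set of $\omega$, so that \eqref{eq:size} holds, and so that (A2) and (A3) hold almost surely once $\omega_0=\omega$ is frozen.

\section{Euler Increments and their Composition}\label{sec:euler}

\subsection{Labelled derivatives}

A function with \emph{label set} $I$, a finite subset of $\NN$, is a function $f\big((x_i)_{i\in I},\mu\big)$ on $(\RR^d)^I\times\mathcal P_2(\RR^d)$. It is \emph{of class $C^1$} if $((x_i),Z)\mapsto f((x_i),\cL(Z))$ is continuously Fr\'echet differentiable, with $Z$ in $\LL^2$ of an atomless space. We then denote its Lions derivative by $D_\mu f$; see \cite[Chapter 5]{CD}. For $i\in\NN$ we define a function with label set $I\cup\{i\}$ by
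$$\partial_if:=\partial_{x_i}f\quad\text{if }i\in I,\qquad\qquad\partial_if:=D_\mu f(\cdot)(x_i)\quad\text{if }i\notin I .$$
For $\bi=(i_1,\dots,i_k)$ we set $\partial_{\bi}:=\partial_{i_1}\cdots\partial_{i_k}$, and regard $\partial_{\bi}f$ as a $k$-linear map on $\RR^d$. Up to relabelling, these are the derivatives indexed by partition sequences in \cite{DS2}.

Let $0\in I$. For $z=(x,Z)\in\RR^d\times\LL^2(\Omega;\RR^d)$ we set
$$z^{[0]}:=x,\qquad z^{[i]}:=Z(\omega_i)\ \ (i\ge1),\qquad\widehat f(z):=f\big((z^{[i]})_{i\in I},\cL(Z)\big).$$
A sum ``mod $I$'' over labels, sequences or words contains one term for each orbit of the group of permutations that fix $I$ pointwise. All such sums below are finite, and their terms do not depend on the representatives. The chain rule reads
\begin{equation}\label{eq:chain}
\frac d{d\lambda}\widehat f(z+\lambda h)=\sum_{i\bmod I}\EE_I\Big[\widehat{\partial_if}(z+\lambda h)\,h^{[i]}\Big].
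\end{equation}
It holds on any $\Omega$, since any pair of random variables can be realized on an atomless space. We give $\F$ the label set $\{0\}$.

\medskip\noindent\textbf{Regularity assumptions (of order $\gamma=n+\beta$) --} \emph{The derivatives $\partial_{\bi}\F$ of order $0,\dots,n-1$ have versions of class $C^1$, which we use throughout. Those of order $n$ are Borel functions of $(x_i)$. For every derivative $g$ of order $0,\dots,n$, and all $z=(x,Z)$ and $z'=(x',Z')$ on any probability space,}
\begin{equation}\label{eq:reg}
\la\widehat g(z)\ra_2\le\Lambda,\qquad\la\widehat g(z)-\widehat g(z')\ra_2\le\Lambda\big(|x-x'|+\la Z-Z'\ra_2\big)^\beta .
\end{equation}

For $n=2$ this follows from Regularity assumptions 1 and 2 of \cite{BCD}, which give \eqref{eq:reg} with exponent $1$. The functions $\int f(x,y)\mu(dy)$ and $f\big(x,\int y\,\mu(dy)\big)$, with $f\in C_b^{n+1}$, are examples.

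A \emph{monomial of order at most $k$} is a product
$$f=\prod_{v=1}^Vg_v\big(x_{j_v},(x_i)_{i\in J_v},\mu\big)$$
of scalar entries of derivatives of $\F$ of order at most $k$. In the factor $g_v$, the space variable of $\F$ is $x_{j_v}$, and $J_v$ labels the variables created by $D_\mu$. We require that the sets $J_v\subset\NN\setminus\{0\}$ be disjoint, and that $j_v\in\{0\}\cup J_1\cup\dots\cup J_{v-1}$. The label set of $f$ is $\{0\}\cup J_1\cup\dots\cup J_V$. If $k<n$, Leibniz' rule shows that the entries of $\partial_if$ are finite sums of monomials of order at most $k+1$.

The following form of Schwarz' theorem is known \cite{DS2}; we recall the argument.

\begin{lem}\label{lem:schwarz}
Let $f$ be a monomial of order at most $k$, and let $k+b\le n-1$. Then $\partial_{i_1}\cdots\partial_{i_b}f[v_1,\dots,v_b]$ is invariant under permutations of the pairs $(i_1,v_1),\dots,(i_b,v_b)$.
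\end{lem}

\begin{proof}
All the derivatives involved are continuous. They are therefore determined by their values on the dense set where $\mu$ has finite support and the $x_i$ are atoms of $\mu$. It suffices to exchange two consecutive derivatives of a function $g$ on that set. The function $g\big((x_i),\sum_j\pi_j\delta_{y_j}\big)$ is $C^2$ in $((x_i),(y_j))$. Its $y_j$-derivative is $\pi_jD_\mu g(y_j)$, and the $y_l$-derivative of the latter is $\pi_j\pi_lD_\mu^2g(y_j,y_l)+\mathbf 1_{j=l}\,\pi_j\,\partial_yD_\mu g(y_j)$. Apply the classical theorem, first for $j\ne l$, where $y_j=y_l$ is allowed, then for $j=l$, and finally to the pairs involving some $x_i$.
\end{proof}

Lifts are seldom twice differentiable on $\LL^2$. As in \cite{FHL}, we differentiate them only along a smaller space, namely
$$E:=\RR^d\times\LL^r(\Omega;\RR^d),\qquad\|(x,Z)\|:=|x|+\la Z\ra_r .$$
We also write $\|(x,Z)\|_\ell:=|x|+\la Z\ra_\ell$. For a function $G$ on $\RR^d\times\LL^2$, let $|G|_{j,\beta}$ be the supremum over $z$ of the norm of $E\ni h\mapsto G(z+h)$ in $C^{j,\beta}_b$. This is the space of bounded maps with $j$ bounded Fr\'echet derivatives, the last one being $\beta$-H\"older.

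\begin{lem}\label{lem:lift}
Let $f$ be a monomial of order at most $k\le n-1$, with label set $I$, and let $\xi$ be a function of $(\omega_i)_{i\in I\setminus\{0\}}$ in $\LL^r$. Then $G(z):=\EE[\xi\widehat f(z)]$ satisfies $|G|_{n-k,\beta}\le C\la\xi\ra_r$, where $C$ also depends on the number of factors, and for $j\le n-k$,
\begin{equation}\label{eq:DG}
D^jG(z)[h_1,\dots,h_j]=\sum_{\bi\bmod I}\EE\Big[\xi\,\widehat{\partial_{\bi}f}(z)\big[h_1^{[i_1]},\dots,h_j^{[i_j]}\big]\Big].
\end{equation}
\end{lem}

\begin{proof}
Consider first any monomial $g=\prod_{v\le V}g_v$ of order at most $n$. Integrate $|\widehat g(z)|^2$ in the variables labelled by $J_V$, then by $J_{V-1}$, and so on. At each stage only one remaining factor depends on these variables, and \eqref{eq:reg} is uniform in its space variable. Hence $\la\widehat g(z)\ra_2\le\Lambda^V$. Now change $z$ into $z'$ one factor at a time. The same integration gives
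$$|\widehat g(z)-\widehat g(z')|\le\sum_vQ_v\,\Big(\big|z^{[j_v]}-z'^{[j_v]}\big|+\la Z-Z'\ra_2\Big)^\beta,\qquad\la Q_v\ra_2\le\Lambda^V .$$
The factor multiplying $Q_v$ has $\LL^r$-norm at most $2\|z-z'\|^\beta$.

Call $G_j(z)$ the $j$-linear form on the right of \eqref{eq:DG}. To bound $G_j(z)$ or $G_j(z)-G_j(z')$, we integrate one factor in $\LL^2$ against $\xi$ and at most $j+1$ further factors in $\LL^r$. If $k\ge1$, this makes at most $n+1$ factors in $\LL^r$. The same is true if $k=0$, since then $I=\{0\}$ and $\xi$ is constant. As $(n+1)/r=1/2$, H\"older's inequality shows that $G_j$ is bounded and $\beta$-H\"older along $E$, with constants $C\la\xi\ra_r$. For $j<n-k$, the chain rule \eqref{eq:chain} and Fubini's theorem give $G_j(z+h)-G_j(z)=\int_0^1G_{j+1}(z+\lambda h)[h,\cdot]\,d\lambda$. Thus $DG_j=G_{j+1}$.
\end{proof}

\subsection{Euler increments}

Let $\F_a$ be the $a$-th column of $\F$. For a letter $e=(i,a)$, set $L_ef:=\partial_if\,[\F_a(x_i,\mu)]$, and let $\F_e:=\F_a(x_i,\mu)$, with label set $\{i\}$. For words, set
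$$L_{e_1\cdots e_k}:=L_{e_1}\cdots L_{e_k},\qquad\F_{\tau e}:=L_\tau\F_e .$$
Then $\F_\sigma$ has label set $\lab(\sigma)$, and $\F_{\tau\sigma}=L_\tau\F_\sigma$. If $\sigma$ has root $0$, the entries of $\F_\sigma$ are sums of monomials of order at most $|\sigma|-1$.

\begin{defn}
The \textbf{Euler increment} is $A_{s,t}:=\sum_{k=1}^nA^k_{s,t}$, where
$$A^k_{s,t}(\omega,z):=\sum_{\substack{\sigma\bmod\{0\}\\|\sigma|=k,\ \text{root }0}}\EE\Big[\widehat{\F_\sigma}(z)\,\bW^\sigma_{s,t}(\omega,\cdot)\Big].$$
\end{defn}

It describes the displacement of a particle with noise $\omega$ and position $x$, in a population with positions $Z$. For instance, with $\mu=\cL(Z)$, summation over $a,b$, and the notation of Example \ref{ex:BCD}, we have $A^1_{s,t}=\F(x,\mu)W_{s,t}(\omega)$ and
$$A^2_{s,t}=\partial_x\F_a(x,\mu)\F_b(x,\mu)\,\mathbb W^{ba}_{s,t}(\omega)+\EE\big[D_\mu\F_a(x,\mu)(Z)\,\F_b(Z,\mu)\,\mathbb W^{\perp,ba}_{s,t}(\cdot,\omega)\big].$$
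The joint displacement of the particle and of the population is $\bA_{s,t}:=\sum_k\bA^k_{s,t}$, where
$$\bA^k_{s,t}(\omega,z):=\Big(A^k_{s,t}(\omega,x,Z),\ \omega'\mapsto A^k_{s,t}\big(\omega',Z(\omega'),Z\big)\Big)\in E .$$
We often omit $\omega$, and write $w$ for $w(s,t,\omega)$. Lemma \ref{lem:lift} and \eqref{eq:size} give
\begin{equation}\label{eq:A}
|A^k_{s,t}|_{n-k+1,\beta}\le Cw^{k/p}.
\end{equation}
In particular $A_{s,t}$ is bounded and Lipschitz along $E$, with constant $C(w^{1/p}+w)$. Since $k\le p$, \eqref{eq:norm} gives $\la w(s,t,\cdot)^{k/p}\ra_q\le2w^{k/p}$. By H\"older's inequality with $1/r=1/q+1/\ell$, we obtain
\begin{equation}\label{eq:bA}
\|\bA^k_{s,t}(z)\|\le Cw^{k/p},\qquad\|\bA^k_{s,t}(z)-\bA^k_{s,t}(z')\|\le Cw^{k/p}\|z-z'\|_\ell .
\end{equation}

\subsection{Composition of Euler increments}

\begin{prop}\label{prop:alg}
Fix $\omega$, $z$ and $s\le u\le t$. Set $h_k:=\bA^k_{s,u}(z)$ and $g_j(\lambda):=A^j_{u,t}\big(z+\sum_{k=1}^n\lambda^kh_k\big)$. Then
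$$A_{s,t}(z)=A_{s,u}(z)+\sum_{j=1}^n\sum_{l=0}^{n-j}\frac{g_j^{(l)}(0)}{l!}.$$
\end{prop}

\begin{proof}
\textbf{Step 1.} Insert (A2) in $A_{s,t}(z)$. The terms with an empty second word give $A_{s,u}(z)$. The others are indexed by pairs $(\tau,\sigma)$ mod $\{0\}$, where $\sigma$ has root $0$. Choosing such a pair amounts to choosing $\sigma$ mod $\{0\}$, and then $\tau$ mod $\lab(\sigma)$.

Fix $\sigma$, of length $j$, and set $I:=\lab(\sigma)$, $f:=\F_\sigma$, $\xi:=\bW^\sigma_{u,t}(\omega,\cdot)$ and $G:=\EE[\xi\widehat f\,]$. The empty word $\tau$ contributes $G(z)$. It remains to prove, for $1\le l\le n-j$, that
\begin{equation}\label{eq:key}
\sum_{\tau\bmod I,\ |\tau|=l}\EE\Big[\xi\,\widehat{L_\tau f}(z)\,\bW^\tau_{s,u}\Big]=\sum_{b=1}^l\frac1{b!}\sum_{\substack{k_1+\dots+k_b=l\\k_1,\dots,k_b\ge1}}D^bG(z)[h_{k_1},\dots,h_{k_b}],
\end{equation}
because the right-hand side is the $l$-th Taylor coefficient of $\lambda\mapsto G(z+\sum_k\lambda^kh_k)$.

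\textbf{Step 2.} Let $\tau_1,\dots,\tau_b$ be nonempty words with roots $i_1,\dots,i_b$. Call them \emph{separated} if the sets $K_v:=\lab(\tau_v)\setminus\{i_v\}$ are pairwise disjoint and do not meet $I':=I\cup\{i_1,\dots,i_b\}$. We claim that, for $1\le|\tau|\le n-j$,
\begin{equation}\label{eq:faa}
L_\tau f=\sum\partial_{i_1}\cdots\partial_{i_b}f\,[\F_{\tau_1},\dots,\F_{\tau_b}].
\end{equation}
The sum is over the unordered partitions of the positions of $\tau$ whose blocks spell separated words $\tau_1,\dots,\tau_b$. The order of the blocks is irrelevant by Lemma \ref{lem:schwarz}, since $(j-1)+b\le n-1$.

For one letter, \eqref{eq:faa} is the definition of $L_e$. Apply $L_e$, with $e=(i,a)$, to a term of \eqref{eq:faa}. The first factor of this term has label set $I'$, and $\F_{\tau_v}$ has label set $\{i_v\}\cup K_v$. Say that $i$ is \emph{new} if it lies in none of these sets. By Leibniz' rule, $L_e$ acts on each factor in turn if $i$ is new. Otherwise it acts only on the factors whose label set contains $i$.
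\begin{itemize}
\item Acting on the first factor adds the one-letter block $e$. This operation yields separated words if and only if $i$ is new or $i\in I'$.
\item Acting on $\F_{\tau_v}$ replaces $\tau_v$ by $e\tau_v$. This operation yields separated words if and only if $i$ is new or $i\in\{i_v\}\cup K_v$.
\end{itemize}
Leibniz' rule therefore produces exactly the separated extensions of the given partition. Deleting the first letter from a separated partition of $e\tau$ leaves a separated partition of $\tau$, so each of the former is obtained once. This proves \eqref{eq:faa}.

\textbf{Step 3.} Insert \eqref{eq:faa} in the left-hand side of \eqref{eq:key}, and order the blocks at the price of a factor $1/b!$. A word with an ordered partition is the same thing as a tuple $(\tau_1,\dots,\tau_b)$ with one of its shuffles, and this correspondence commutes with relabelling. Since $l\le n-1$, we may sum over the shuffles with (A3). We get
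$$\sum_{b=1}^l\frac1{b!}\sum_{(\tau_1,\dots,\tau_b)\bmod I}\EE\Big[\xi\,\widehat{\partial_{\bi}f}(z)\big[\widehat{\F_{\tau_1}}(z)\bW^{\tau_1}_{s,u},\dots,\widehat{\F_{\tau_b}}(z)\bW^{\tau_b}_{s,u}\big]\Big],$$
where the tuples are separated and have total length $l$. Choosing a separated tuple mod $I$ amounts to choosing $\bi$ mod $I$, and then, independently for each $v$, a word $\tau_v$ with root $i_v$ mod $\{i_v\}$.

The variables labelled by $K_v$ occur only in the $v$-th argument. Integrating them and summing over the $\tau_v$ of length $k_v$ gives $h_{k_v}^{[i_v]}$, by (A1). Fubini's theorem applies, because the same integral with absolute values is at most $Cw(s,u,\omega_{i_v})^{k_v/p}$, which is in $\LL^r$, and $b+1\le n$. Formula \eqref{eq:DG} now gives \eqref{eq:key}.
\end{proof}

Define the defect
$$\cD_{s,u,t}(z):=A_{s,u}(z)+A_{u,t}\big(z+\bA_{s,u}(z)\big)-A_{s,t}(z).$$

\begin{prop}\label{prop:defect}
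If $w=w(s,t,\omega)\le1$, then
$$|\cD_{s,u,t}(z)|\le Cw^\theta,\qquad|\cD_{s,u,t}(z)-\cD_{s,u,t}(z')|\le Cw^\theta\|z-z'\|_\ell .$$
\end{prop}

\begin{proof}
We may assume that $a:=w^{1/p}>0$. Let $P(\lambda):=z+\sum_k(\lambda/a)^k\bA^k_{s,u}(z)$, and define $\tilde P$ in the same way from $z'$. By \eqref{eq:bA}, the non-constant coefficients of $P$ and $\tilde P$ have norm at most $C$ in $E$. All the coefficients of $P-\tilde P$ have norm at most $C\|z-z'\|_\ell$.

By Proposition \ref{prop:alg}, $\cD_{s,u,t}(z)$ is the sum over $j$ of the remainders, at $\lambda=a$, of the Taylor expansions of order $n-j$ at $0$ of $A^j_{u,t}\circ P$. Such a remainder is linear in the function, and is bounded by $a^{n-j+\beta}$ times its norm in $C^{n-j,\beta}([0,1])$. By \eqref{eq:A}, this norm is at most $Ca^j$ for $A^j_{u,t}\circ P$. It is at most $Ca^j\|z-z'\|_\ell$ for
$$A^j_{u,t}\circ P-A^j_{u,t}\circ\tilde P=\int_0^1DA^j_{u,t}\big(\tilde P+y(P-\tilde P)\big)[P-\tilde P]\,dy ,$$
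since \eqref{eq:A} also bounds $DA^j_{u,t}$ in $C_b^{n-j,\beta}$. Finally, $a^{n+\beta}=w^\theta$.
\end{proof}

\section{Solving the Equation}\label{sec:solving}

For a square integrable process $Y$ we set $R^Y_{s,t}(\omega):=Y_{s,t}(\omega)-A_{s,t}\big(\omega,Y_s(\omega),Y_s\big)$.

\begin{defn}\label{def:sol}
A \textbf{solution} of \eqref{eq:main} is a continuous square integrable process $X$ for which there is an admissible control $w'$ such that, for almost every $\omega$ and all $s\le t$,
$$|R^X_{s,t}(\omega)|\le w'(s,t,\omega)\qquad\text{and}\qquad X_{s,t}(\omega)=\lim\sum_iA_{t_i,t_{i+1}}\big(\omega,X_{t_i}(\omega),X_{t_i}\big).$$
The limit is taken along subdivisions of $[s,t]$ whose mesh tends to $0$.
\end{defn}

This notion does not depend on the control $w$ of the set-up. In Example \ref{ex:lip} the terms $A^k_{s,t}$ with $k\ge2$ are $O((t-s)^2)$, so solutions are exactly the processes that solve \eqref{eq:main} as an ordinary differential equation. For such a process one may take $w'=c(1+K)^n(t-s)$, where $K$ is the Lipschitz constant of $W$.

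We treat solutions and Euler schemes together. A \emph{time set} $\TT\subset[0,T]$ is a compact interval or a finite set. In the finite case, a \emph{step} is a pair of consecutive points. A two-index function $R$ on $\TT$ is \emph{negligible} if it vanishes on steps, for finite $\TT$, or if its Riemann sums over every subinterval tend to $0$, for an interval. The \emph{Euler scheme} on a finite set $\TT\ni0$ is the process $Y$ with $Y_0=X_0$ and $R^Y$ negligible.

\begin{lem}\label{lem:sew}
Fix $\omega$, a time set $\TT$, $\alpha\in(0,1]$, $B\ge0$, and a negligible function $R$.
\begin{enumerate}
\item[(a)] If $|\delta R_{s,u,t}|\le Bw(s,t)^\theta$ on $\TT$, then $|R_{s,t}|\le CBw(s,t)^\theta$ on $\TT$.
\item[(b)] Any $s\le t$ in $\TT$ are joined by a subdivision in $\TT$ with at most $1+2M(s,t)/\alpha$ pieces, each of which is a step or satisfies $w\le\alpha$.
\item[(c)] Assume that $R_{s,t}=y_{s,t}-\Xi_{s,t}$ for a path $y$, that $|\Xi_{s,t}|\le B(1+w)$, and that $|R_{s,t}|\le Bw^\theta$ whenever $w\le\alpha$. Then $|R_{s,t}|\le9\alpha^{-\theta}B\,(w\wedge w^\theta)$ on $\TT$.
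\end{enumerate}
\end{lem}

\begin{proof}
(a) This is Young's argument. A subdivision of $[s,t]$ with $k\ge2$ pieces has a point with $w(t_{i-1},t_{i+1})\le2w(s,t)/(k-1)$. Removing such points one at a time gives $|R_{s,t}-\sum_iR_{t_i,t_{i+1}}|\le Bw(s,t)^\theta\sum_{k\ge1}(2/k)^\theta$.

(b) Starting from $s$, cut $[s,t]$ each time $w$ reaches $\alpha$. There are at most $M(s,t)/\alpha$ cuts. If $\TT$ is finite, replace each cut by the nearest points of $\TT$ on its two sides.

(c) Let $w=w(s,t)>\alpha$. On each piece $[a,b]$ given by (b), we have $|y_{a,b}|\le B(2+w(a,b))$. Since $M\le w$, we get $|y_{s,t}|\le7Bw/\alpha$, and so $|R_{s,t}|\le9Bw/\alpha$. It remains to note that $w\le\alpha^{1-\theta}w^\theta$.
\end{proof}

\subsection{A priori estimates}

Given $\TT$, set
$$\eta:=1\wedge\bar w(\min\TT,\max\TT),\qquad[R]:=\sup_{s\le t\text{ in }\TT}\frac{\la R_{s,t}\ra_r}{\bar w(s,t)}\quad\text{for a random }R .$$
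If $s,t\in\TT$ and $w=w(s,t,\omega)\le1$, then \eqref{eq:norm} gives
\begin{equation}\label{eq:gain}
w^{1/p}\,w\le w^\theta,\qquad w^{1/p}\,\bar w(s,t)\le\eta^\epsilon w^\theta .
\end{equation}

Let $Y$ be a square integrable process on $\TT$ with $[R^Y]<\infty$. For a path $x:\TT\to\RR^d$ and a given $\omega$, set $z_t:=(x_t,Y_t)$ and $R^x_{s,t}:=x_{s,t}-A_{s,t}(\omega,z_s)$. We say that $x$ \emph{follows $Y$ at $\omega$} if $R^x$ is negligible and $\sup|R^x_{s,t}|/w(s,t,\omega)<\infty$. For finite $\TT$ the second condition follows from the first, since $A$ vanishes where $w$ does. For the same reason, an Euler scheme $Y$ satisfies $[R^Y]<\infty$.

Set $\bR_{s,u}:=(R^x_{s,u},R^Y_{s,u})\in E$. Then $z_u-\bR_{s,u}=z_s+\bA_{s,u}(z_s)$, and therefore
\begin{equation}\label{eq:dR}
\delta R^x_{s,u,t}=\cD_{s,u,t}(z_s)+A_{u,t}(z_u)-A_{u,t}(z_u-\bR_{s,u}).
\end{equation}

\begin{lem}\label{lem:tag}
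If $x$ follows $Y$ at $\omega$, then $|R^x_{s,t}|\le C_1\big(1+\eta^\epsilon[R^Y]\big)(w\wedge w^\theta)$ on $\TT$, for a constant $C_1$ of the same kind as $C$.
\end{lem}

\begin{proof}
Consider an interval on which $w\le\alpha\le1$. Let $K<\infty$ be the supremum of $|R^x_{s,t}|/w(s,t)$ over the points of $\TT$ in it. There, \eqref{eq:dR}, Proposition \ref{prop:defect}, \eqref{eq:A} and \eqref{eq:gain} give
$$|\delta R^x_{s,u,t}|\le Cw^\theta+Cw^{1/p}\big(Kw+[R^Y]\bar w(s,t)\big)\le C\big(1+K+\eta^\epsilon[R^Y]\big)w^\theta .$$
By Lemma \ref{lem:sew}(a), $R^x_{s,t}$ satisfies a bound of the same form. Hence $K\le C\alpha^{\theta-1}(1+K+\eta^\epsilon[R^Y])$. Choose $\alpha$ with $C\alpha^{\theta-1}\le1/2$. Then $K\le1+\eta^\epsilon[R^Y]$, which proves the claim when $w\le\alpha$. Lemma \ref{lem:sew}(c) gives the general case.
\end{proof}

\begin{prop}\label{prop:apriori}
There is a constant $C_0$, of the same kind as $C$, such that every solution and every Euler scheme $X$ satisfies, for almost every $\omega$ and all $s\le t$ in its time set,
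\begin{equation}\label{eq:apriori}
|R^X_{s,t}(\omega)|\le C_0\,(w\wedge w^\theta),\qquad|X_{s,t}(\omega)|\le C\,(w^{1/p}+w).
\end{equation}
In particular $[R^X]\le2C_0$.
\end{prop}

\begin{proof}
Assume first that $[R^X]<\infty$ and that $X(\omega)$ follows $X$ at almost every $\omega$, as is the case for an Euler scheme. Choose $\eta_0\in(0,1]$ with $4C_1\eta_0^\epsilon\le1$. Restrict the time set to an interval on which $\bar w\le\eta_0$. Taking the $\LL^r$-norm in Lemma \ref{lem:tag} gives $[R^X]\le2C_1(1+\eta_0^\epsilon[R^X])$ on this restricted set, and so $[R^X]\le4C_1$ there. A second use of Lemma \ref{lem:tag} gives $|R^X_{s,t}(\omega)|\le2C_1w^\theta$ whenever $\bar w(s,t)\le\eta_0$. By \eqref{eq:norm}, this applies whenever $w(s,t,\omega)\le\eta_0$. Lemma \ref{lem:sew}(c) and \eqref{eq:A} yield \eqref{eq:apriori}.

Let now $X$ be a solution, with $w'$ as in Definition \ref{def:sol} and $\la w'\ra_q\le\bar w'$. For $\lambda>0$, the controls $w+\lambda(w'+\bar w')$ and $\bar w+\lambda\bar w'$ satisfy \eqref{eq:size} and \eqref{eq:norm}, and the assumptions of the first paragraph hold with them. The constants do not depend on the controls, so we may let $\lambda$ tend to $0$.
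\end{proof}

\subsection{Comparison of two trajectories}

\begin{prop}\label{prop:comp}
There is $\alpha_1\in(0,1]$, depending only on $p,q,\gamma,\Lambda,d,m$, with the following property. Let $x$ and $x'$ follow $Y$ and $Y'$ at $\omega$, on a time set $\TT$, with $[R^Y]\vee[R^{Y'}]\le2C_0$. Write $\Delta$ for the difference between unprimed and primed objects, and assume that
$$\sd:=\sup_{t\in\TT}\la\Delta Y_t\ra_\ell+\eta^\epsilon[\Delta R^Y]<\infty .$$
Then, for all $a\le b$ in $\TT$ with $w(a,b,\omega)\le\alpha_1$,
$$\sup_{\TT\cap[a,b]}|\Delta x|+\sd\le2\big(|\Delta x_a|+\sd\big),\qquad|\Delta R^x_{a,b}|\le C\big(|\Delta x_a|+\sd\big)\,w(a,b,\omega)^\theta .$$
\end{prop}

\begin{proof}
On $\TT\cap[a,b]$, set $S:=\sup|\Delta x|+\sd$ and $K:=\sup|\Delta R^x_{s,t}|/w(s,t)$. Both are finite, and $\|\Delta z_t\|\le\|\Delta z_t\|_\ell\le S$. Subtract the identities \eqref{eq:dR} for $x$ and $x'$. By Proposition \ref{prop:defect}, the defects contribute at most $CSw^\theta$.

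For the other terms, let $\beta_k:=1$ for $k<n$ and $\beta_n:=\beta$. By \eqref{eq:A}, $DA^k_{u,t}$ is bounded and $\beta_k$-H\"older with constant $Cw^{k/p}$. Add and subtract $A^k_{u,t}(z'_u-\bR_{s,u})$, and use the mean value theorem, to get
\begin{align*}
\big|A^k_{u,t}(z_u)-A^k_{u,t}(z_u-\bR_{s,u})&-A^k_{u,t}(z'_u)+A^k_{u,t}(z'_u-\bR'_{s,u})\big|\\
&\le Cw^{k/p}\big(\|\Delta z_u\|\,\|\bR_{s,u}\|^{\beta_k}+\|\Delta\bR_{s,u}\|\big).
\end{align*}
Lemma \ref{lem:tag} gives $\|\bR_{s,u}\|\le Cw$, and $k/p+\beta_k\ge\theta$ for every $k$. Moreover $w^{1/p}\|\Delta\bR_{s,u}\|\le(K+\sd)w^\theta$ by \eqref{eq:gain}. Altogether $|\delta\Delta R^x_{s,u,t}|\le C(S+K)w^\theta$, and Lemma \ref{lem:sew}(a) gives
$$|\Delta R^x_{s,t}|\le C(S+K)w^\theta .$$
For $\alpha_1$ small this forces $K\le S$. Then $|\Delta x_{a,t}|\le CS\alpha_1^{1/p}$ by \eqref{eq:A}, which is at most $S/2$ if $\alpha_1$ is small. Hence $S\le2(|\Delta x_a|+\sd)$, and both claims follow.
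\end{proof}

\subsection{Existence}

We say that a sequence of set-ups $\bW^\nu$ on $\Omega$ \emph{converges} to a set-up $\bW$ if two conditions hold. First, all of them satisfy \eqref{eq:size} with a common admissible control. Second, for almost every $\omega$, we have $\bW^{\nu,\sigma}_{s,t}(\omega,\cdot)\to\bW^\sigma_{s,t}(\omega,\cdot)$ in $\LL^2$ for all $\sigma,s,t$. Let $\DD_j:=\{k2^{-j}T:0\le k\le2^j\}$ and $\DD:=\bigcup_j\DD_j$.

\begin{prop}\label{prop:compact}
Let $\bW^\nu$ converge to $\bW$, and let $X_0\in\LL^2$. For each $\nu$, let $X^\nu$ be either a solution or the Euler scheme on $\DD_\nu$, driven by $\bW^\nu$ and started from $X_0$. Then there are a solution $X$ driven by $\bW$ and a subsequence along which, almost surely, $X^\nu_t\to X_t$ for all $t\in\DD$.
\end{prop}

Theorem \ref{thm:main}(i) follows by taking $\bW^\nu=\bW$ and the Euler schemes.

\begin{proof}
We work with the common control, normalized as in \eqref{eq:norm}. We write $A^{(\nu)}$ for the Euler increment of $\bW^\nu$.

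\textbf{Step 1.} For $x\in\mathbb Q^d$, $s\in\DD$ and $\sigma$ with root $0$, the sequence $\widehat{\F_\sigma}(x,X^\nu_s)$ is defined for large $\nu$ and is bounded in $\LL^2$. By a diagonal extraction, we may assume that all these sequences converge weakly. This extraction does not involve $\omega$.

Fix $\omega$ outside a null set. The product of a weakly convergent and a strongly convergent sequence in $\LL^2$ has a convergent expectation. Hence $A^{(\nu)}_{s,t}(\omega,x,X^\nu_s)$ converges for $s,t\in\DD$ and $x\in\mathbb Q^d$. These functions of $x$ are uniformly Lipschitz by \eqref{eq:A}, so they converge locally uniformly on $\RR^d$.

\textbf{Step 2.} Let $j$ be so large that $w(\cdot,\cdot,\omega)\le\alpha_1$ on every step of $\DD_j=\{t_i\}$, and let $\nu\ge j$. For $s\le t$ in $\DD_j$, let $\phi^\nu_{s,t}(x)$ be the value at time $t$ of the path on $\DD_j\cap[s,T]$ that starts from $x$ and follows $X^\nu$ at $\omega$. It is a composition of a fixed number of the maps $x\mapsto x+A^{(\nu)}_{t_i,t_{i+1}}(\omega,x,X^\nu_{t_i})$. By Step 1, $\phi^\nu_{0,t}(X_0(\omega))$ converges as $\nu\to\infty$.

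Proposition \ref{prop:apriori} allows us to use Proposition \ref{prop:comp} with $Y=Y'=X^\nu$, in which case $\sd=0$. Together with Lemma \ref{lem:sew}(b), it shows that $\phi^\nu_{s,t}$ is Lipschitz with constant
$$\Theta_{s,t}(\omega):=2^{1+2M(s,t,\omega)/\alpha_1},$$
which does not depend on $\nu$ or $j$. Omitting $\omega$, we have the telescopic sum
$$X^\nu_t-\phi^\nu_{0,t}(X_0)=\sum_{t_{i+1}\le t}\Big\{\phi^\nu_{t_{i+1},t}\big(X^\nu_{t_{i+1}}\big)-\phi^\nu_{t_{i+1},t}\big(X^\nu_{t_{i+1}}-R^{X^\nu}_{t_i,t_{i+1}}\big)\Big\}.$$
By \eqref{eq:apriori}, for $t\in\DD_j$,
$$\limsup_{\nu,\nu'\to\infty}|X^\nu_t(\omega)-X^{\nu'}_t(\omega)|\le2C_0\,\Theta_{0,T}(\omega)\sum_iw(t_i,t_{i+1},\omega)^\theta .$$
The right-hand side tends to $0$ as $j\to\infty$. Hence $X^\nu_t(\omega)$ has a limit $X_t(\omega)$ for every $t\in\DD$. Only the finiteness of $\Theta_{0,T}(\omega)$ has been used, and not its integrability.

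\textbf{Step 3.} By the second bound in \eqref{eq:apriori}, $X$ extends to a process on $[0,T]$ with continuous paths, and $t\mapsto X_{0,t}$ is continuous in $\LL^r$. The same bound and dominated convergence give $\la X^\nu_t-X_t\ra_r\to0$ for $t\in\DD$. Using \eqref{eq:A} and the convergence of the set-ups, we pass to the limit in the first bound of \eqref{eq:apriori}. We get $|R^X_{s,t}|\le C_0(w\wedge w^\theta)$ for $s,t\in\DD$.

By (A2), \eqref{eq:size} and $r\ge4$, the map $(s,t)\mapsto\bW^\sigma_{s,t}(\omega,\cdot)$ is continuous in $\LL^2$. Thus $R^X(\omega)$ is continuous, and the bound holds for all $s\le t$. Since $\theta>1$, the process $X$ is a solution, with $w'=C_0w$.
\end{proof}

\subsection{Uniqueness}

The next result is Theorem \ref{thm:main}(ii).

\begin{thm}\label{thm:unique}
Assume \eqref{eq:exp} with $\kappa:=8\ell\log2/\alpha_1$. Then any two solutions $X$ and $X'$ satisfy
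\begin{equation}\label{eq:lip}
\Big\la\sup_{t\le T}|X_t-X'_t|\Big\ra_\ell\le c\,\la X_0-X'_0\ra_{2\ell}.
\end{equation}
\end{thm}

\begin{proof}
We may assume that $\Delta X_0\in\LL^{2\ell}$. Since $M(0,T)\le2N+c$, our choice of $\kappa$ gives $\Theta_{0,T}\in\LL^{2\ell}$.

\textbf{Step 1.} Fix a deterministic interval $\TT=[a,b]$, and define $\sd$ as in Proposition \ref{prop:comp} with $Y=X$ and $Y'=X'$. By \eqref{eq:apriori} and Lemma \ref{lem:sew}(b), we have $|X_{0,t}|+|X'_{0,t}|\le C(1+M(0,T))$, so $\sd$ is finite. Applying Proposition \ref{prop:comp} along the subdivision of Lemma \ref{lem:sew}(b) gives, almost surely,
\begin{equation}\label{eq:B}
\sup_{[a,b]}|\Delta X|+\sd\le B:=\Theta_{a,b}\big(|\Delta X_a|+\sd\big).
\end{equation}
On $[a,b]$, the Euler increments of $X$ and $X'$ thus differ by at most $CB(w^{1/p}+w)$. Moreover $|\Delta R^X_{s,t}|\le CBw^\theta$ when $w\le\alpha_1$, by Proposition \ref{prop:comp}. Lemma \ref{lem:sew}(c) gives $|\Delta R^X_{s,t}|\le CBw$ for all $s\le t$ in $[a,b]$, and H\"older's inequality gives $[\Delta R^X]\le C\la B\ra_\ell$.

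Set $\zeta:=(1\wedge w(a,b,\cdot))^\epsilon$, so that $\eta^\epsilon\le\zeta\le1$. We have $|\Delta X_{a,t}|\le CB\zeta$ on $[a,b]$. This follows from the preceding bounds and $\epsilon<1/p$ if $w(a,b)\le1$, and from \eqref{eq:B} otherwise. Therefore
$$\sd\le\la\Delta X_a\ra_\ell+C\la B\zeta\ra_\ell\le C\la\Theta_{a,b}\,\Delta X_a\ra_\ell+C\la\Theta_{0,T}\,\zeta\ra_\ell\;\sd .$$
Each $w(\cdot,\cdot,\omega)$ is uniformly continuous and vanishes on the diagonal. By dominated convergence there is $h>0$, independent of the two solutions, such that $C\la\Theta_{0,T}\zeta\ra_\ell\le1/2$ whenever $b-a\le h$. For such intervals,
\begin{equation}\label{eq:d}
\sd\le C\la\Theta_{a,b}\,\Delta X_a\ra_\ell .
\end{equation}

\textbf{Step 2.} Take $0=a_0<\dots<a_J=T$ with mesh at most $h$. Let $\sd_j$ correspond to $[a_{j-1},a_j]$, and set $\Pi_j:=\prod_{i\le j}\Theta_{a_{i-1},a_i}$. Since $M$ is superadditive, $\Pi_j\le2^J\Theta_{0,T}$. By \eqref{eq:B} and induction,
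$$\sup_{[0,a_j]}|\Delta X|\le\Pi_j\big(|\Delta X_0|+\sd_1+\dots+\sd_j\big).$$
Then \eqref{eq:d} gives $\sd_j\le C\la\Pi_j\ra_{2\ell}\big(\la\Delta X_0\ra_{2\ell}+\sd_1+\dots+\sd_{j-1}\big)$. Hence $\sd_j\le c\la\Delta X_0\ra_{2\ell}$ for all $j$, and \eqref{eq:lip} follows.
\end{proof}

\begin{rem}\label{rem:BCD}
In Example \ref{ex:BCD}, and under the assumptions of \cite{BCD} on $\F$, Definition \ref{def:sol} agrees with \cite[Definition 4.1]{BCD}. Note that $w$ and $w_0$ are comparable, and write $\tn\cdot\tn$ for the controlled path seminorm of \cite{BCD}. By \cite[Theorem 3.4 and Proposition 3.5]{BCD}, if $X$ is a random controlled path with derivatives $\F(X,\cL(X))$ and $0$, then its rough integral over $[s,t]$ differs from $A_{s,t}$ by at most
$$c\,\big(1+\tn X(\omega)\tn_{[s,t]}^2+\la\tn X\tn_{[0,T]}\ra_8^2\big)\,w^{3/p}.$$
By \eqref{eq:apriori}, our solutions satisfy $\tn X\tn_{[0,T]}\le c(1+w(0,T))\in\LL^8$, so they are solutions in the sense of \cite{BCD}. Conversely, for a solution in that sense, $\tn X(\omega)\tn_{[s,t]}$ has a deterministic bound whenever $w(s,t,\omega)$ is below a deterministic threshold. This is shown, without the tail assumptions, at the start of the uniqueness part of the proof of \cite[Theorem 4.4]{BCD}. By Lemma \ref{lem:sew}(c), $|R^X|$ is then bounded by a deterministic multiple of $w$, as Definition \ref{def:sol} requires.
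\end{rem}

\subsection{An example of non-uniqueness}

We now prove Theorem \ref{thm:main}(iii). Scheutzow \cite{Scheutzow} showed that uniqueness can fail for mean field equations with locally Lipschitz coefficients. In our example the coefficient is bounded with all its derivatives, and the failure comes from the tail of the driver. Rarer and rarer groups of particles move at earlier and earlier times, and each group sets the next one in motion.

Let $T=d=m=1$, $\lambda\ge1$ and $\pi_k:=e^{-\lambda k}$ for $k\ge1$. Since $\sum_k\pi_k<1$, we can choose disjoint events $\Omega_k\subset\Omega=[0,1]$ of Lebesgue measure $\pi_k$. On $\Omega_k$, let $W$ increase linearly from $0$ to $k$ during $[\frac1{k+1},\frac1k]$, and be constant before and after. Let $W=0$ outside $\bigcup_k\Omega_k$. The Lipschitz constant of $W$ is $k^2(k+1)$ on $\Omega_k$, so Example \ref{ex:lip} applies. On $\Omega_k$ we have $w(0,1)\le k^p+c$ and $N\le k+c$, and both are bounded outside $\bigcup_k\Omega_k$. This gives the announced tails.

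Let $f$ be smooth, nondecreasing and bounded with all its derivatives, with $f(y)=3\lambda y$ on $[0,2]$. Set
$$\F(x,\mu):=f\Big(x+\int y\,\mu(dy)\Big).$$
Then $X\equiv0$ is a solution. To construct another one, let $x_k(\cdot,b)$ solve
$$\dot x=f\big((1+\pi_k)x+b\big),\qquad x(0)=0 .$$
If $b\ge\pi_{k+1}$, then $x$ is nondecreasing, and $\dot x\ge3\lambda(x+\pi_{k+1})$ as long as $x\le1$. Since $\pi_{k+1}(e^{3\lambda k}-1)\ge e^\lambda-1>1$, we get $1\le x_k(k,b)\le k\|f\|_\infty$. Set
$$\mathcal K_k:=\Big[\pi_k,\ \|f\|_\infty\sum_{j\ge k}j\pi_j\Big],\qquad\psi_k(b):=b+\pi_kx_k(k,b).$$
Then $\psi_k$ maps $\mathcal K_{k+1}$ continuously into $\mathcal K_k$. By compactness of $\prod_k\mathcal K_k$, there is a sequence $b_k\in\mathcal K_k$ with $b_k=\psi_k(b_{k+1})$ for all $k$. As $b_k\to0$, we have $b_k=\sum_{j\ge k}\pi_jx_j(j,b_{j+1})$.

Define $X_t:=x_k(W_t,b_{k+1})$ on $\Omega_k$, and $X:=0$ outside $\bigcup_k\Omega_k$. For $t\in[\frac1{k+1},\frac1k]$ and $\omega\in\Omega_k$, we have $\EE[X_t]=b_{k+1}+\pi_kX_t(\omega)$. Hence $dX_t=f(X_t+\EE[X_t])\,dW_t$ for every $\omega$, and $X_0=0$. This solution satisfies $\EE[X_1]=b_1>0$, which completes the proof of Theorem \ref{thm:main}. \qed

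\section{Uniqueness in Law and Convergence}\label{sec:law}

\subsection{Uniqueness in law}

Theorem 5.3 of \cite{BCD} assumes that the cross integrals are measurable functions of the first level. This is not needed if one prescribes the law of the whole set-up.

\begin{thm}
Consider two set-ups satisfying \eqref{eq:exp}, with square integrable initial conditions, on two probability spaces. Assume that the two families $\big((X_0(\omega_i))_i,(\bW^\sigma_{s,t})_{\sigma,s,t}\big)$ have the same finite-dimensional distributions. Then the two solutions have the same law.
\end{thm}

\begin{proof}
By Proposition \ref{prop:compact} and uniqueness, the Euler schemes on $\DD_\nu$ converge in probability to the solution at dyadic times. It therefore suffices to show, for a scheme $Y$, that $Y_t(\omega_i)$ is almost surely the same measurable function of the above family on both spaces. Assume this at time $s$, for all $i$, and let $(s,t)$ be a step. The law $\mu_s$ of $Y_s$ is then common to both spaces. Conditionally on $\omega_i$, the law of large numbers expresses each term of $A_{s,t}(\omega_i,Y_s(\omega_i),Y_s)$ as an almost sure limit of averages of the variables $\F_\sigma\big((Y_s(\omega_j))_{j\in\lab(\sigma)},\mu_s\big)\bW^\sigma_{s,t}$. Here $\sigma$ runs through relabellings of one word that have root $i$ and share no other label. This proves the claim at time $t$.
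\end{proof}

\subsection{Continuity of the It\^o--Lyons map}

\begin{thm}\label{thm:cont}
Let $\bW^\nu$ converge to $\bW$, and assume that $\bW$ satisfies \eqref{eq:exp} for some control, not necessarily the common one. Let $X^\nu$ be any solutions driven by $\bW^\nu$ and $X$ the solution driven by $\bW$, all started from $X_0$. Then $\big\la\sup_t|X^\nu_t-X_t|\big\ra_q\to0$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:compact} and uniqueness, every subsequence has a further subsequence that converges almost surely to $X$ on $\DD$. By \eqref{eq:apriori} for the common control $w$, the paths $X^\nu(\omega)$ are equicontinuous and $\sup_t|X^\nu_t-X_t|\le C(1+w(0,T))$. We conclude by dominated convergence.
\end{proof}

No tail condition is imposed on the approximating sequence. This gives a Wong--Zakai theorem in the setting of Theorem \ref{thm:gauss}. Let $W^\nu$ be piecewise linear interpolations of $W$ with mesh tending to $0$, and define $\bB^\nu$ from $W^\nu$ as in Example \ref{ex:gauss}. From any subsequence, extract one along which the H\"older distances between $\bB^\nu$ and $\bB$ are summable in $\LL^{nr\vee pq}$. Then $S:=\sup_\nu\|\bB^\nu\|_{1/p\text{-H\"ol}}$ belongs to that space, and the set-ups converge with common control $c\la S(\omega,\cdot)\ra_{nr}^p(t-s)$. Hence $X$ is the limit of the solutions of the ordinary mean field equations driven by $W^\nu$.

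\appendix
\section{Proof of Theorem \ref{thm:gauss}}

The argument is that of Cass, Litterer and Lyons \cite{CLL}, in the conditional form of \cite[Appendix A]{BCD}. Let $\mathcal H$ be the Cameron--Martin space of $W$, and let $T_h$ denote the translation of a rough path by $(h,0,\dots,0)$. Since $1/p+1/\varrho>1$, two facts are available. Almost surely, $\bB(\omega,\cdot)=T_h\bB(\omega-h,\cdot)$ for all $h\in\mathcal H$ \cite[Lemma 15.58]{FV}. On any interval, $\|T_h\boldsymbol x\|_{p\text{-var}}\le c(\|\boldsymbol x\|_{p\text{-var}}+\|h\|_{\varrho\text{-var}})$ for a geometric $p$-rough path $\boldsymbol x$ \cite[Section 9.4]{FV}.

Take the $\LL^{nr}$-norm in the variables $(\omega_i)_{i\ge1}$. For almost every $\omega$, all $h\in\mathcal H$ and all $s\le t$, we obtain
$$d_\omega(s,t)\le c\Big(\Gamma(\omega-h)(t-s)^{1/p}+\|h\|_{\varrho\text{-var};[s,t]}\Big).$$
As $p\ge\varrho$, this gives $w(s,t,\omega)\le c\big(\Gamma(\omega-h)^p(t-s)+\|h\|^p_{\varrho\text{-var};[s,t]}\big)$. We now use $1\wedge y^p\le y^\varrho$, the superadditivity of $\|h\|^\varrho_{\varrho\text{-var}}$, and the embedding of $\mathcal H$. They yield
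$$N(\omega)\le M(0,T,\omega)\le c\big(\Gamma(\omega-h)^p+\|h\|_{\mathcal H}^\varrho\big).$$
Choose $a$ with $\PP(\Gamma\le a)\ge1/2$. By Borell's inequality \cite{Borell}, the sum of $\{\Gamma\le a\}$ and of the ball of radius $b$ in $\mathcal H$ has inner probability at least $1-e^{-b^2/2}$. Therefore $\PP\big(N>c(a^p+b^\varrho)\big)\le e^{-b^2/2}$ for all $b\ge0$, which is the claim. \qed

\begin{thebibliography}{99}

\bibitem{Bailleul} Bailleul, I., Flows driven by rough paths. \emph{Rev. Mat. Iberoam.}, 31(3):901--934, 2015.

\bibitem{BCD} Bailleul, I., Catellier, R. and Delarue, F., Solving mean field rough differential equations. \emph{Electron. J. Probab.}, 25, 2020. arXiv:1802.05882.

\bibitem{BCD2} Bailleul, I., Catellier, R. and Delarue, F., Propagation of chaos for mean field rough differential equations. \emph{Ann. Probab.}, 49, 2021. arXiv:1907.00578.

\bibitem{Borell} Borell, C., The Brunn--Minkowski inequality in Gauss space. \emph{Invent. Math.}, 30:207--216, 1975.

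\bibitem{CD} Carmona, R. and Delarue, F., \emph{Probabilistic Theory of Mean Field Games with Applications I}. Springer, 2018.

\bibitem{CLL} Cass, T., Litterer, C. and Lyons, T., Integrability and tail estimates for Gaussian rough differential equations. \emph{Ann. Probab.}, 41(4):3026--3050, 2013.

\bibitem{CL} Cass, T. and Lyons, T., Evolving communities with individual preferences. \emph{Proc. Lond. Math. Soc.}, 110(1):83--107, 2015.

\bibitem{CDFM} Coghi, M., Deuschel, J.-D., Friz, P. and Maurelli, M., Pathwise McKean--Vlasov theory with additive noise. arXiv:1812.11773.

\bibitem{CN} Coghi, M. and Nilssen, T., Rough nonlocal diffusions. arXiv:1905.07270.

\bibitem{Davie} Davie, A. M., Differential equations driven by rough paths: an approach via discrete approximation. \emph{Appl. Math. Res. Express}, 2008.

\bibitem{DS1} Delarue, F. and Salkeld, W., An example driven introduction to probabilistic rough paths. arXiv:2106.09801.

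\bibitem{DS2} Delarue, F. and Salkeld, W., Probabilistic rough paths II: Lions--Taylor expansions and random controlled rough paths. arXiv:2203.01185.

\bibitem{FHL} Friz, P., Hocquet, A. and L\^e, K., McKean--Vlasov equations with rough common noise. arXiv:2507.13149.

\bibitem{FVemb} Friz, P. and Victoir, N., A variation embedding theorem and applications. \emph{J. Funct. Anal.}, 239:631--637, 2006.

\bibitem{FV} Friz, P. and Victoir, N., \emph{Multidimensional Stochastic Processes as Rough Paths}. Cambridge University Press, 2010.

\bibitem{Kac} Kac, M., Foundations of kinetic theory. \emph{Proc. Third Berkeley Symp.}, 3:171--197, 1956.

\bibitem{Lyons} Lyons, T., Differential equations driven by rough signals. \emph{Rev. Mat. Iberoam.}, 14(2):215--310, 1998.

\bibitem{McKean} McKean, H. P., A class of Markov processes associated with nonlinear parabolic equations. \emph{Proc. Nat. Acad. Sci.}, 56:1907--1911, 1966.

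\bibitem{Salkeld} Salkeld, W., Higher order Lions--Taylor expansions. arXiv:2303.17571.

\bibitem{Scheutzow} Scheutzow, M., Uniqueness and non-uniqueness of solutions of Vlasov--McKean equations. \emph{J. Austral. Math. Soc. Ser. A}, 43:246--256, 1987.

\bibitem{Sznitman} Sznitman, A.-S., Topics in propagation of chaos. \emph{Lecture Notes in Math.}, 1464, Springer, 1991.

\end{thebibliography}

\end{document}
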